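# A sharp Berry–Esseen theorem for HeteroPCA with dependent noise, down to the consistency threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound for the entries of singular vectors estimated by HeteroPCA, when the noise rows are independent with arbitrary, different covariances. The bound has no logarithmic factors and no condition number. For bounded rank and incoherence and comparable noise levels, it gives asymptotic normality at the signal strength needed for consistent estimation. A matching lower bound shows that its main term is sharp, including its dependence on rank and incoherence. In the weak-signal regime we also obtain data-driven confidence ellipsoids for individual rows.

## 1. Setting and previous results

We observe $X=M+E\in\mathbb R^{n\times d}$. The signal $M=U\Lambda V^\top$ has singular values $\lambda_1\ge\dots\ge\lambda_r>0$, and $\kappa=\lambda_1/\lambda_r$. The $k$th row of a matrix $A$, written as a column, is $A_k$. As in Agterberg, Lubberts and Priebe [1], we assume throughout that
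$$E_k=\Sigma_k^{1/2}Y_k,$$
where $\Sigma_k\succeq0$ and all coordinates of all the $Y_k$ are independent, with mean zero, variance one and uniformly bounded subgaussian norm. Constants $c,C$, and those in $\lesssim$ and $O(\cdot)$, depend only on that bound.

Write $\mathcal D(A)$ for the diagonal part of $A$ and $\Gamma(A)=A-\mathcal D(A)$. The norm $\|\cdot\|$ is the spectral or Euclidean norm, and $\circ$ is the entrywise product. Put
$$\sigma^2=\max_k\|\Sigma_k\|,\qquad \ell_k=\|U_k\|^2,\qquad \nu=\max_k\sqrt{\ell_k},\qquad d_{\rm K}(T)=\sup_u|\mathbb P(T\le u)-\Phi(u)|.$$

HeteroPCA [2] is the iteration
$$N^0=\Gamma(XX^\top),\qquad N^{t+1}=N^0+\mathcal D([N^t]_r),$$
where $[\cdot]_r$ is the best rank-$r$ approximation. Its output $\hat U$ consists of the top $r$ eigenvectors of $N^t$. Let $O$ be the orthogonal matrix minimizing $\|\hat UO-U\|_F$.

**The theorem to be improved.** Let $\mathrm{SNR}=\lambda_r/(\sigma\sqrt{rd})$ and $\sigma_{ij}=\|\Sigma_i^{1/2}Ve_j\|/\lambda_j$. Suppose $\sigma_{ij}\ge\sigma/(\kappa_\sigma\lambda_j)$ and $\nu\le\mu_0\sqrt{r/n}$. Under further assumptions, including $d\gtrsim n$ and incoherence of $V$, Theorem 1 of [1] bounds the Kolmogorov distance of the aligned $(i,j)$ error, divided by $\sigma_{ij}$, by a constant times
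$$\frac{\|\Sigma_i^{1/2}Ve_j\|_3^3}{\|\Sigma_i^{1/2}Ve_j\|^3}+\kappa^3\kappa_\sigma\mu_0\frac{r\log(n\vee d)}{\mathrm{SNR}}+\kappa^2\kappa_\sigma\mu_0\sqrt{\frac rn}\Big(\sqrt{\log(n\vee d)}+\mu_0\kappa^2\sqrt r\Big).\tag{1}$$
This needs $\lambda_r/\sigma\gg\sqrt d\log d$. The range down to $(nd)^{1/4}$ is left open in [1].

**Related and later results.**

- Yan, Chen and Fan [3] prove normality of HeteroPCA in that range, up to powers of logarithms and of $\kappa$. They assume independent noise entries.
- Fan, Yan and Zheng [4] prove $\kappa$-free expansions and normality for ordinary PCA with dependent noise. They assume one common covariance and $\lambda_r/\sigma\gtrsim\sqrt{(n\vee d)\log(n\vee d)}$.
- Xie and Zhang [5] obtain bias corrections, Edgeworth expansions and improved Berry–Esseen bounds for ordinary eigenvectors with independent noise entries.
- Zhou and Chen [6] prove $\kappa$-free estimation bounds for Deflated HeteroPCA. They assume independent entries and $\nu\lesssim1/r$, and their signal condition loses a factor $r$ and logarithms. Li and Shkolnik [7] remove these factors of $r$ for the spectral-norm error of a convex relaxation. They list inference under ill-conditioning as open.

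## 2. Results

To handle arbitrary $\kappa$ we make one tuning-free change. **Thresholded HeteroPCA** replaces $[N^t]_r$ by the spectral part of $N^t$ corresponding to those of its $r$ largest eigenvalues that exceed $\theta_t=2^{-t}\|N^0\|$. We allow $t=\infty$, meaning the limit of $N^t$, defined arbitrarily if it does not exist.

Define
$$\tau^2=\max_{k\ne l}\operatorname{tr}(\Sigma_k\Sigma_l)\le\sigma^4d,\qquad \varepsilon=\sqrt n\Big(\frac{\sigma}{\lambda_r}+\frac{\tau}{\lambda_r^2}\Big).$$
Fix a row $i$ and put
$$S=\Lambda^{-1}V^\top\Sigma_iV\Lambda^{-1}+\Lambda^{-2}\Big(\sum_{k\ne i}\operatorname{tr}(\Sigma_i\Sigma_k)U_kU_k^\top\Big)\Lambda^{-2}.$$
For $x\in\mathbb R^r$ with $s^2:=x^\top Sx>0$, let
$$\omega=\omega(x)=\sigma\|\Lambda^{-1}x\|+\tau\|\Lambda^{-2}x\|,\qquad K=\frac\omega s\ge1,\qquad \beta=\frac{\|\Sigma_i^{1/2}V\Lambda^{-1}x\|_3^3}{s^3}.$$
The ratio $K$ replaces $\kappa_\sigma$. It is bounded, for example, if $\Sigma_k\succeq c\sigma^2I$ for all $k$ and $\ell_i\le1/2$.

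**Theorem 1.** Suppose $\nu\le c$ and $\varepsilon\le c$. Run thresholded HeteroPCA for $t\ge C\log(n\kappa/\varepsilon)$ steps. Then
$$d_{\rm K}\Big(\frac{e_i^\top(\hat UO-U)x}{s}\Big)\lesssim\beta+K\varepsilon\big(1+\sqrt{n\ell_i}+\varepsilon\sqrt r\big)+K^2\ell_i+e^{-n}.\tag{2}$$
The term $\beta$ can be omitted if $Y_i$ is Gaussian. Moreover, with probability at least $1-Cn^{-10}$, for all $k$,
$$\|(\hat UO-U)_k\|\lesssim\varepsilon\Big(\sqrt{\ell_k}+\sqrt{(r+\log n)/n}\Big).\tag{3}$$
The same conclusions hold for unmodified HeteroPCA if also $\max_k\|M_k\|\le c\lambda_r$.

There is no assumption on $V$, on eigenvalue gaps within $\Lambda$, or on the relative size of $n$ and $d$.

If $K$, $r$ and $n\ell_i$ are bounded, (2) is $O(\beta+\varepsilon+1/n)$. We have $\varepsilon\to0$ as soon as
$$\frac{\lambda_r/\sigma}{\sqrt n+(nd)^{1/4}}\to\infty,$$
however slowly. This condition is necessary for uniformly consistent estimation, even with i.i.d. Gaussian noise [8]. So Theorem 1 settles the range left open in [1]. For fully observed data it also removes the logarithmic and $\kappa$ losses of [3].

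**Direct comparison with (1).** Take $x=e_j$ and $\mathrm{SNR}\ge1$. Then
$$K\le2\kappa_\sigma,\qquad \varepsilon\le\frac{2\sqrt{n/(rd)}}{\mathrm{SNR}},\qquad 0\le\frac{s^2}{\sigma_{ij}^2}-1\le\frac{\kappa_\sigma^2}{r\,\mathrm{SNR}^2}.$$
Whenever (1) is below a small constant, $\kappa\nu$ and $\varepsilon$ are small, so Theorem 1 covers unmodified HeteroPCA. For the same estimator and normalization as in [1], the last two terms of (1) therefore improve to
$$\kappa_\sigma\mu_0\frac{\sqrt{n/d}}{\mathrm{SNR}}+\frac{\kappa_\sigma^2}{r\,\mathrm{SNR}^2}+\frac{\kappa_\sigma^2\mu_0^2r}{n}.$$

For bounded $K$, the main term $\varepsilon\sqrt{n\ell_i}$ of (2) is sharp.

**Theorem 2.** Let $E$ have i.i.d. $N(0,\sigma^2)$ entries and let $\Lambda=\lambda I_r$. Let the columns of $U$ be the normalized indicators of disjoint sets $I_1,\dots,I_r$, each of size $m$. Take $i\in I_1$ and $x=e_1$, and put $\eta=\varepsilon\sqrt{n/m}=\varepsilon\sqrt{n\ell_i}$. If $\varepsilon\ge n^{-1/2}$ and $\eta\le c$, the left side of (2) lies between $c\eta$ and $C\eta$.

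Finally, when the second part of $S$ dominates, inference needs no knowledge of the $\Sigma_k$. In contrast, the variance estimator of [1] needs many rows that share a mean and a covariance. Let $N=N^\infty$, $\hat R=N-[N]_r$, $\hat\Lambda^2=\hat U^\top N\hat U$, and
$$\hat S=\hat\Lambda^{-2}\Big(\sum_k\hat R_{ik}^2\hat U_k\hat U_k^\top\Big)\hat\Lambda^{-2}.$$

**Theorem 3.** Let $n\to\infty$ with $r$ fixed and $n\nu^2$ bounded. Suppose $\varepsilon\to0$, $\sigma\lambda_1=o(\tau)$, and $\min_{k\ne i}\operatorname{tr}(\Sigma_i\Sigma_k)/\tau^2$ is bounded away from zero. Then thresholded HeteroPCA with $t=\infty$ satisfies
$$(\hat U_i-OU_i)^\top\hat S^{-1}(\hat U_i-OU_i)\Rightarrow\chi_r^2 .$$

**Method.** Following [6], we absorb $EVV^\top$ into the signal. We then choose a non-orthonormal basis of the estimated subspace in which the algorithm's fixed-point equations involve $\Lambda$ only through $\Lambda^{-2}$. A leave-one-out comparison, in the spirit of [3, 9], is applied to those equations. Decreasing thresholds were used for robust PCA in [10].

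In all proofs we rescale so that $\lambda_r=1$. We write $P=UU^\top$ and $Q=I-P$.

## 3. Deterministic analysis

For $n\times r$ matrices $B,F$ within spectral distance $1/10$ of $U$, define
$$h(B,F)=B(F^\top B)^{-1},\qquad p(B)=B(B^\top B)^{-1}B^\top,$$
$$\mathcal T_{B,F}(W)=\mathcal D\big\{p(B)W+(I-p(B))\,W\,h(B,F)F^\top\big\}.$$
Both inverses have norm at most 2, so $h$ and $p$ are bounded and Lipschitz with absolute constants. Also $\mathcal T_{U,U}(W)=\mathcal D(PW+QWP)$. Hence
$$\|(\mathcal T_{B,F}-\mathcal T_{B',F'})(W)\|\lesssim(\|B-B'\|+\|F-F'\|)\|W\|,\qquad\|\mathcal T_{U,U}(W)\|\le2\nu\|W\|.\tag{4}$$

Fix a sufficiently small absolute constant $\delta$.

**Lemma 1.** Let $\|F-U\|\le\delta$, let $W$ be symmetric with $\|W\|\le2\delta$, and put $N=F\Lambda^2F^\top+W$. Then $N$ has $r$ eigenvalues at least $1/2$, and the others lie in $[-2\delta,2\delta]$. Its top eigenspace has a basis $B=B(F,W)$ such that $H=h(B,F)$ satisfies $\|H\|\le2$ and
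$$B=F+WH\Lambda^{-2},\tag{5}$$
$$N-[N]_r=(I-p(B))\,W\,(I-HF^\top).\tag{6}$$
Furthermore, $\|B(F,W)-B(F,\tilde W)\|\lesssim\|W-\tilde W\|$.

*Proof.* The eigenvalue statement is Weyl's inequality. Let $\hat U$ contain the top eigenvectors. Since $(I-p(F))N=(I-p(F))W$, we have $\|(I-p(F))\hat U\|\le4\delta$. Thus the smallest singular value of $F^\top\hat U$ is at least $1/2$.

Put $H=\hat U(F^\top\hat U)^{-1}$ and $B=NH\Lambda^{-2}$. Then $F^\top H=I$, which gives (5) and $\|B-U\|\le5\delta$. The matrix $B$ is a basis of the top eigenspace. Since $h(B,F)$ depends on $B$ only through its span, $h(B,F)=H$.

Write $p=p(B)$. By (5), $(I-p)F\Lambda^2=-(I-p)WH$. Substituting this in $N-[N]_r=(I-p)N$ gives (6).

Subtracting two copies of (5) gives $\|B-\tilde B\|\le2\|W-\tilde W\|+C\delta\|B-\tilde B\|$, which proves the last claim. ∎

**Lemma 2.** Let $Z$ be symmetric with zero diagonal. Suppose $\nu+\|F-U\|+\|Z\|\le c_0$, where $c_0$ is sufficiently small relative to $\delta$. There is a unique diagonal $D$ with $\|D\|\le\delta$ such that
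$$D=\mathcal T_{B,F}(W),\qquad W=Z+D,\qquad B=B(F,W).\tag{7}$$
It satisfies $\|D\|\le\|Z\|$. Thresholded HeteroPCA started at $N^0=\Gamma(F\Lambda^2F^\top)+Z$ satisfies
$$\|N^t-(F\Lambda^2F^\top+W)\|\lesssim\kappa^22^{-t}\qquad\text{for }t\ge t_0:=\lceil\log_2(32\kappa^2)\rceil.$$
So does unmodified HeteroPCA if $\max_k\|\Lambda F_k\|^2\le\delta$.

*Proof.* Put $A=F\Lambda^2F^\top$. Each iterate has the form $N^t=A+W^t$, where $W^t=Z+D^t$ and $D^t$ is diagonal.

*Local convergence.* By (6), on the ball $\|D\|\le\delta$ an unmodified step is
$$D\mapsto\Psi(D)=\mathcal T_{B(F,Z+D),F}(Z+D).$$
By (4) and Lemma 1,
$$\|\Psi(D)\|\le C\delta\|Z+D\|,\qquad\|\Psi(D)-\Psi(\tilde D)\|\le C\delta\|D-\tilde D\|.$$
With $C\delta\le1/2$, the map $\Psi$ is a $1/2$-contraction of the ball, and its fixed point has $\|D\|\le\|Z\|$. Since $D^0=-\mathcal D(A)$, this also proves the last statement.

*Reaching the ball.* Put $\bar\theta_t=\max(\theta_t,1/4)$. We show by induction that $\|W^t\|\le\delta\bar\theta_t$.

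We have $\max_k\|p(F)e_k\|\le Cc_0$ and $\|A\|\ge1/2$, so $\|W^0\|\le Cc_0\|A\|$. Hence $\|A\|/2\le\theta_0\le4\kappa^2$, and the claim holds at $t=0$.

Assume it at time $t$. The retained eigenvalues are then exactly those above $\bar\theta_t$. Indeed, at most $r$ eigenvalues exceed $\|W^t\|$, and if $\theta_t<1/4$ the top $r$ are at least $1/2$. Let $\hat P$ be the corresponding spectral projector. Then
$$D^{t+1}=\mathcal D(W^t\hat P)-\mathcal D\big(p(F)A(I-\hat P)\big).$$
The discarded eigenvalues have absolute value at most $\bar\theta_t$, so $\|A(I-\hat P)\|\le2\bar\theta_t$. From $(I-p(F))N^t=(I-p(F))W^t$ we get $\|(I-p(F))\hat P\|\le\delta$. Hence $\|\hat Pe_k\|\le\delta+Cc_0$ for every $k$, and
$$\|W^{t+1}\|\le(\delta^2+Cc_0)\bar\theta_t\le\delta\bar\theta_t/2\le\delta\bar\theta_{t+1}.$$
For $t\ge t_0$ we have $\theta_t<1/4$. The iterate is then in the ball and every step is an unmodified step. ∎

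**Lemma 3.** Let $\Xi=B-U$ have norm at most $1/10$. The Procrustes-aligned orthonormal basis of the span of $B$ is $\phi(B)=BG$, where $\phi$ is Lipschitz with an absolute constant and
$$\|(G-I+U^\top\Xi)x\|\lesssim\|\Xi\|\,\|\Xi x\|\qquad\text{for every }x.\tag{8}$$

*Proof.* Put
$$A=U^\top\Xi,\qquad\Theta=Q\Xi(I+A)^{-1},\qquad G=(I+A)^{-1}(I+\Theta^\top\Theta)^{-1/2}.$$
Then $BG=(U+\Theta)(I+\Theta^\top\Theta)^{-1/2}$ has orthonormal columns, and $U^\top BG$ is symmetric positive definite. These properties characterize the aligned basis. The power series of the two factors of $G$ give the Lipschitz property.

For (8), use $(I+A)^{-1}-I+A=(I+A)^{-1}A^2$ and $\|Ax\|\le\|\Xi x\|$. Next, $\Theta x=Q\Xi x-Q\Xi(I+A)^{-1}Ax$, so $\|\Theta x\|\lesssim\|\Xi x\|$. Finally, $\|((I+\Theta^\top\Theta)^{-1/2}-I)x\|\le\|\Theta\|\|\Theta x\|$. ∎

## 4. A conditionally linear expansion

We use two standard inequalities [11, Theorems 1.1 and 2.1]. Let $Y$ have independent coordinates as in Section 1, and let $\mathcal A$ be a fixed matrix. Each of the following holds with probability at least $1-2e^{-u}$:
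$$|Y^\top\mathcal AY-\operatorname{tr}\mathcal A|\lesssim\|\mathcal A\|_F\sqrt u+\|\mathcal A\|u,\qquad\|\mathcal AY\|\lesssim\|\mathcal A\|_F+\|\mathcal A\|\sqrt u.\tag{9}$$
In particular, $\|Y^\top\mathcal AY-\operatorname{tr}\mathcal A\|_{L^4}\lesssim\|\mathcal A\|_F$.

### 4.1 Good events

Put
$$\Pi=I-VV^\top,\qquad F=U+EV\Lambda^{-1},\qquad Z=\Gamma(E\Pi E^\top).$$
Since $XV=F\Lambda$, we have exactly $\Gamma(XX^\top)=\Gamma(F\Lambda^2F^\top)+Z$.

Let $\tau_*=\tau+\sigma^2\sqrt n$ and $\zeta=\tau_*\sqrt n$. Because $\sigma\sqrt n\le1$,
$$\zeta\le\varepsilon,\qquad\tau_*\|\Lambda^{-2}x\|\le\omega(x).\tag{10}$$
The matrix $\Sigma_l-\Pi\Sigma_l\Pi$ has nuclear norm at most $2r\sigma^2$. Therefore, for $k\ne l$,
$$|\operatorname{tr}(\Sigma_k\Pi\Sigma_l\Pi)-\operatorname{tr}(\Sigma_k\Sigma_l)|\le2r\sigma^4,\qquad\mathbb EZ_{kl}^2=\operatorname{tr}(\Sigma_k\Pi\Sigma_l\Pi)\le2\tau_*^2.\tag{11}$$

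Let $J=I-e_ie_i^\top$. From now on, a prime marks an object computed with $E'=JE$ in place of $E$. Such objects are functions of $Y'=(Y_k)_{k\ne i}$. Put
$$L=\Sigma_i^{1/2}\Pi E'^\top,\qquad z=Ze_i=L^\top Y_i,\qquad g=\Lambda^{-1}V^\top E_i.$$
Then $Jz=z$, $F-F'=e_ig^\top$, and $Z-Z'=e_iz^\top+ze_i^\top$.

For fixed $\alpha\in\mathbb R^n$ we have $L\alpha=\mathcal A(\alpha)Y'$, where $\mathcal A(\alpha)$ is the block row $[\alpha_k\Sigma_i^{1/2}\Pi\Sigma_k^{1/2}]_{k\ne i}$. It satisfies
$$\|\mathcal A(\alpha)\|\le\sigma^2\|\alpha\|,\qquad\|\mathcal A(\alpha)\|_F^2=\sum_{k\ne i}\alpha_k^2\operatorname{tr}(\Sigma_i\Pi\Sigma_k\Pi).\tag{12}$$

Define the events
$$\mathcal G=\{\|EV\|\le C\sigma\sqrt n,\ \|Z\|\le C\zeta\},$$
$$\mathcal G'=\{\|E'V\|\le C\sigma\sqrt n,\ \|Z'\|\le C\zeta,\ \|L\|\le C\tau_*\}.$$
Both have probability at least $1-Ce^{-n}$. To see this, apply (9) with $u=4n$ and take a union bound over a $1/4$-net of at most $9^n$ unit vectors $\alpha$, as in [12]:

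- $V^\top E^\top\alpha$ is a linear image of the $Y_k$, with operator norm at most $\sigma$ and rank at most $r$.
- $\alpha^\top Z\alpha$ is a centered quadratic form, with operator norm at most $2\sigma^2$ and Frobenius norm at most $\sqrt2\tau_*$.
- $L\alpha$ is controlled by (11) and (12).

On $\mathcal G$, let $D,W,B,H$ be given by Lemmas 1 and 2, and put $\Xi=B-U$. By (5) and (10),
$$\|W\|\lesssim\zeta,\qquad\|\Xi\|+\|F-U\|+\|H-U\|\lesssim\varepsilon,\qquad\|\Xi x\|\lesssim\sqrt n\,\omega(x).\tag{13}$$
The primed versions hold on $\mathcal G'$.

We have $\omega(x)\ge\varepsilon\|x\|/(\kappa^2\sqrt n)$. Lemmas 1–3 and the choice of $t$ therefore give, on $\mathcal G$,
$$\|(\hat UO-\phi(B))x\|\le\varepsilon\,\omega(x)/\sqrt n\qquad\text{for every }x.\tag{14}$$
This includes the unmodified algorithm under its extra hypothesis, because $\|\Lambda F_k\|\le\|M_k\|+C\varepsilon$.

### 4.2 Removing one row

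On $\mathcal G'$ define
$$\xi=g+\Lambda^{-2}H'^\top z,\qquad\rho=\|g\|+\|H'^\top z\|,\qquad\gamma=\sqrt{\ell_i}+\rho.$$
On $\mathcal G\cap\mathcal G'$ we have $\|\xi\|\le\rho\lesssim\varepsilon$. Given $Y'$, both $g$ and $H'^\top z$ are images of $Y_i$ under matrices with $r$ rows and norm $O(\varepsilon/\sqrt n)$. By (9), on $\mathcal G'$,
$$\mathbb P\big(\rho>C\varepsilon\sqrt{(r+u)/n}\ \big|\ Y'\big)\le4e^{-u}.\tag{15}$$

**Lemma 4.** On $\mathcal G\cap\mathcal G'$:

1. $B-B'=e_i\xi^\top+R\Lambda^{-2}$ with $\|R\|\lesssim\zeta\gamma$.
2. $\|\Xi_i-\xi\|\lesssim\zeta\gamma$, $\ \|B_i\|+\|F_i\|\lesssim\gamma$, and $|D_{ii}|\lesssim\zeta\gamma$.
3. $\|J(H-H')\|\lesssim\varepsilon\gamma$.

*Proof.* Row $i$ of the primed equation (5) reads $B'_i=U_i+D'_{ii}\Lambda^{-2}H'_i$. Also $\|H'_i\|\le2\|B'_i\|$. With $p'=p(B')$, it follows that
$$\|B'_i\|+\|H'_i\|+\|p'e_i\|\lesssim\sqrt{\ell_i},\qquad\|B'_i-U_i\|\lesssim\zeta\sqrt{\ell_i}.\tag{16}$$

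Write $\mathcal T=\mathcal T_{B,F}$ and $\mathcal T'=\mathcal T_{B',F'}$. The matrix $\mathcal T'(Z-Z')$ is the diagonal part of
$$p'e_iz^\top+(I-p')zH_i'^\top F'^\top-p'e_iz^\top H'F'^\top+p'ze_i^\top+e_iz^\top H'F'^\top.$$
By (16), the first three terms have norm $O(\zeta\sqrt{\ell_i})$. Each of the last two has at most one nonzero diagonal entry, namely $e_i^\top p'z$ and $z^\top H'U_i$. These entries obey the same bound.

By (7),
$$D-D'=(\mathcal T-\mathcal T')(W)+\mathcal T'(Z-Z')+\mathcal T'(D-D').$$
The operator $\mathcal T'$ has norm at most $1/2$, so (4) gives
$$\|D-D'\|\lesssim\zeta\big(\|B-B'\|+\gamma\big).$$

Subtracting the two copies of (5) gives the identity in part 1, with
$$R=W(H-H')+zH_i'^\top+(D-D')H'.$$
Since $h$ is Lipschitz, $\|R\|\lesssim\zeta(\|B-B'\|+\gamma)\lesssim\zeta(\|R\|+\gamma)$. As $\zeta$ is small, part 1 follows.

Row $i$ of part 1, together with (16) and $F_i=U_i+g$, gives the first two bounds of part 2. Then (7) gives $|D_{ii}|\lesssim(\|B_i\|+\|F_i\|)\zeta$, which is the third.

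For part 3, note that $\|J(B-B')\|\le\|R\|$ and
$$F^\top B-F'^\top B'=gB_i^\top+U_i\xi^\top+F'^\top R\Lambda^{-2}.$$
Both are $O(\varepsilon\gamma)$ in norm. Now use $JH=JB(F^\top B)^{-1}$ and its primed version. ∎

### 4.3 The expansion

Put $v=V\Lambda^{-1}x$, $y=\Lambda^{-2}x$, and $b_0=\Sigma_i^{1/2}v+LUy$.

**Lemma 5.** There are a scalar $a$ and a vector $b$, both functions of $Y'$ alone, such that
$$\mathbb Ea=0,\qquad\mathbb Ea^2\lesssim\ell_i\omega^2,\qquad\|b-b_0\|\lesssim(\varepsilon+\ell_i)\omega,$$
and on $\mathcal G\cap\mathcal G'$,
$$e_i^\top(\hat UO-U)x=a+b^\top Y_i+O\big(\varepsilon\omega(1+\sqrt n\gamma)\big).\tag{17}$$

*Proof.* By (14) we may replace $\hat UO$ by $\phi(B)$. Write $\simeq$ for equality up to $O(\varepsilon\gamma\sqrt n\,\omega)$. We repeatedly use (13), Lemma 4, and $\zeta\|y\|\le\sqrt n\,\omega$.

*Step 1: normalization.* By (8) and $B_i=U_i+\Xi_i$,
$$e_i^\top(\phi(B)-U)x\simeq e_i^\top Q\Xi x-\Xi_i^\top U^\top\Xi x\simeq e_i^\top Q\Xi x-\xi^\top U^\top\Xi x.$$
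Put $q=U^\top\Xi'x$, so that $\|q\|\lesssim\sqrt n\,\omega$. We have $|\xi^\top x|\le|E_i^\top v|+2\|z\|\|y\|\lesssim\sqrt n\,\omega$. Hence
$$\|U^\top\Xi x-q\|=\|U_i\xi^\top x+U^\top Ry\|\lesssim\gamma\sqrt n\,\omega.$$
Using $\|\xi\|\lesssim\varepsilon$ and $\Xi x=Ev+WHy$, we obtain
$$e_i^\top(\phi(B)-U)x\simeq e_i^\top QEv+e_i^\top QWHy-\xi^\top q.\tag{18}$$

*Step 2: linearizing $WH$.* We have
$$e_i^\top QW(H-U)y=(z^\top+D_{ii}e_i^\top-e_i^\top PW)(H-U)y\simeq z^\top(H'-U)y.$$
Here we used $\|Pe_i\|=\sqrt{\ell_i}$, the bound on $D_{ii}$, and $z=Jz$ with part 3 of Lemma 4.

Let $D_*$ be the unique diagonal solution of $D_*=\mathcal T_{U,U}(Z+D_*)$. By (4) and (7), $\|D-D_*\|\lesssim\varepsilon\zeta$. Every diagonal $\tilde D$ satisfies $|e_i^\top Q\tilde DUy|\le2\sqrt{\ell_i}\|\tilde D\|\|y\|$. Therefore
$$e_i^\top QWHy\simeq e_i^\top Q(Z+D_*)Uy+z^\top(H'-U)y.\tag{19}$$

*Step 3: eliminating $D_*$.* The equation for $D_*$ says $\mathcal D(QD_*Q)=-\mathcal D(QZQ)$. Since
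$$Q\circ Q=I-2\mathcal D(P)+P\circ P\succeq I/2,$$
we can define the deterministic vector $w=(Q\circ Q)^{-1}(Qe_i\circ Uy)$. It satisfies $\|w\|\le4\sqrt{\ell_i}\|y\|$. With the trace inner product,
$$e_i^\top QD_*Uy=\langle\operatorname{Diag}(w),QD_*Q\rangle=-\langle Q\operatorname{Diag}(w)Q,Z\rangle.$$
Put $\Omega=Pe_i(Uy)^\top+Q\operatorname{Diag}(w)Q$ and $f=J(\Omega+\Omega^\top)e_i$. Then
$$e_i^\top Q(Z+D_*)Uy=z^\top Uy-\langle\Omega,Z\rangle=z^\top(Uy-f)-\langle\Omega,Z'\rangle.\tag{20}$$
We have $\|\Omega\|_F\lesssim\sqrt{\ell_i}\|y\|$ and $\|f\|\lesssim\ell_i\|y\|$. The second bound uses
$$JQ\operatorname{Diag}(w)Qe_i=-w_iJPe_i-JQ\operatorname{Diag}(w)Pe_i.$$

*Step 4: collecting terms.* Equations (18)–(20) give (17) with
$$a=-e_i^\top PE'v-\langle\Omega,Z'\rangle,$$
$$b=\Sigma_i^{1/2}V\Lambda^{-1}\big((1-\ell_i)x-q\big)+L\big(H'\Lambda^{-2}(x-q)-f\big).$$
Off $\mathcal G'$ we keep this formula for $a$ and set $b=b_0$.

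The $Z_{kl}$ with $k<l$ are centered and uncorrelated. Thus $\mathbb Ea=0$, and (10) and (11) give
$$\mathbb Ea^2\lesssim\ell_i\sigma^2\|v\|^2+\tau_*^2\|\Omega\|_F^2\lesssim\ell_i\omega^2.$$
On $\mathcal G'$,
$$\|b-b_0\|\lesssim\ell_i\sigma\|v\|+(\sigma+\tau_*)\|q\|+\tau_*(\varepsilon+\ell_i)\|y\|\lesssim(\varepsilon+\ell_i)\omega.\qquad∎$$

## 5. Proof of Theorem 1

For (2) we may assume $K(\varepsilon+\ell_i)\le1$, since otherwise it is trivial.

**The conditional variance.** Write $b_0=\bar b+\mathcal AY'$, with $\bar b=\Sigma_i^{1/2}v$ and $\mathcal A=\mathcal A(Uy)$. By (11), (12) and $\sigma\|y\|\le\omega$,
$$\|\mathcal A\|\le\varepsilon\omega,\qquad\big|\|\bar b\|^2+\|\mathcal A\|_F^2-s^2\big|\le2r\sigma^4\|y\|^2\le2\varepsilon^2\omega^2.$$
Also
$$\operatorname{Var}\|b_0\|^2\lesssim\|\mathcal A^\top\bar b\|^2+\|\mathcal A^\top\mathcal A\|_F^2\lesssim\varepsilon^2\omega^2s^2.$$
So $\|b_0\|^2/s^2-1$ has $L^2$ norm $O(K\varepsilon)$. Put $\vartheta=\big|\|b\|/s-1\big|$. Lemma 5 then gives
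$$\|\vartheta\|_{L^2}\lesssim K(\varepsilon+\ell_i).\tag{21}$$

**The third moments.** Each coordinate of $\mathcal AY'$ is subgaussian, so
$$\mathbb E\|\mathcal AY'\|_3^3\lesssim\sum_k\|\mathcal A_k\|^3\le\|\mathcal A\|\|\mathcal A\|_F^2\lesssim K\varepsilon s^3.$$
Consequently,
$$\mathbb E\|b\|_3^3/s^3\lesssim\beta+K(\varepsilon+\ell_i).\tag{22}$$

**Normal approximation.** Condition on $Y'$. The classical Berry–Esseen theorem gives $d_{\rm K}(b^\top Y_i/\|b\|)\lesssim\|b\|_3^3/\|b\|^3$. On $\{\vartheta\le1/2\}$, changing the scale of a normal law from $\|b\|$ to $s$ costs $O(\vartheta)$. Hence
$$\sup_u\big|\mathbb P(a+b^\top Y_i\le us\mid Y')-\Phi(u-a/s)\big|\lesssim\|b\|_3^3/s^3+\vartheta.$$
This bound is trivially true on $\{\vartheta>1/2\}$. Its first term is absent if $Y_i$ is Gaussian.

Because $\mathbb Ea=0$, Taylor's theorem gives $|\mathbb E\Phi(u-a/s)-\Phi(u)|\lesssim K^2\ell_i$. Taking expectations and using (21) and (22),
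$$d_{\rm K}\big((a+b^\top Y_i)/s\big)\lesssim\beta+K\varepsilon+K^2\ell_i.$$

**The remainder.** Apply (15) with $u=\varepsilon^{-2}$. Outside an event of probability $O(\varepsilon^2+e^{-n})$,
$$\sqrt n\gamma\lesssim\sqrt{n\ell_i}+\varepsilon\sqrt r+1.$$
The remainder in (17), divided by $s$, is then $O\big(K\varepsilon(1+\sqrt{n\ell_i}+\varepsilon\sqrt r)\big)$. Since $\Phi$ is Lipschitz, (2) follows.

**The row bound.** By Lemmas 3 and 4,
$$\|(\phi(B)-U)_i\|\le\|\Xi_i\|+\|G-I\|\|B_i\|\lesssim\rho+\varepsilon\sqrt{\ell_i}.$$
Use (14), then (15) with $u=11\log n$, and take a union bound over $i$. This proves (3). ∎

## 6. Proof of Theorem 2

Here $\omega=\varepsilon/\sqrt n$. For every row $k$, the corresponding standard deviation $s_k$ lies in $[\omega/2,\omega]$. Each of $\varepsilon$, $\varepsilon\sqrt r$, $\nu$ and $n^{-1/2}$ is at most $\eta$. So Theorem 1 gives the upper bound $C\eta$ for every row.

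**A bias identity.** Put $T_k=\mathbf 1_{\mathcal G}(\hat UO-U)_{k1}/s_k$. Then $d_{\rm K}(T_k)\le C\eta$, so for small $\eta$,
$$\mathbb ET_k^2\ge\mathbb P(|T_k|>1)\ge1/4.$$
The first columns of $\hat UO$ and $U$ are unit vectors. Therefore
$$\frac1{\sqrt m}\sum_{k\in I_1}s_kT_k=-\frac12\sum_{k=1}^ns_k^2T_k^2.$$
Permuting the rows in $I_1$ preserves $M$, $U$, $\mathcal G$ and the law of $E$. On $\mathcal G$, the matrix $\hat UO$ is uniquely determined and is permuted in the same way. So the $T_k$ with $k\in I_1$ are identically distributed. Taking expectations,
$$\mathbb ET_i\le-\frac{n\omega}{32\sqrt m}=-\frac\eta{32}.\tag{23}$$

**A coupling.** Let $T_*=b^\top Y_i/\|b\|$, or the first coordinate of $Y_i$ if $b=0$. This variable is standard normal and independent of $Y'$. On $\mathcal G\cap\mathcal G'$, (17) gives
$$|T_i-T_*|\le|a|/s+\vartheta|T_*|+C\varepsilon(1+\sqrt n\gamma).$$
The complement has probability $O(e^{-n})$, and $|T_i|\le2/s\le4n$ always. Lemma 5, (15) and (21) therefore give $\|T_i-T_*\|_{L^2}\lesssim\eta$.

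**From bias to Kolmogorov distance.** Let $\psi$ clip its argument to $[-u_0,u_0]$. The function $u-\psi(u)$ is odd, 1-Lipschitz, and zero on that interval. Comparing $T_i$ with $T_*$ and applying the Cauchy–Schwarz and Markov inequalities,
$$|\mathbb E(T_i-\psi(T_i))|\le\|T_i-T_*\|_{L^2}\,\mathbb P\big(|T_i|\vee|T_*|>u_0\big)^{1/2}\le C\eta/u_0.$$
Choose the constant $u_0$ so that this is at most $\eta/64$. By (23) and integration by parts,
$$\eta/64\le|\mathbb E\psi(T_i)|\le2u_0\,d_{\rm K}(T_i).$$
Removing $\mathbf 1_{\mathcal G}$ changes the distance by $O(e^{-n})=O(\eta^2)$. The lower bound follows for small $\eta$. ∎

## 7. Proof of Theorem 3

Constants in this section may depend on the bounds assumed in the theorem. We work on $\mathcal G\cap\mathcal G'$, whose probability tends to one.

Since $\sigma^2\sqrt n\le\sigma=o(\tau)$, we have $\tau_*\sim\tau$. By (15), $\gamma=O_P(n^{-1/2})$, so $\zeta\gamma=O_P(\tau)$. Put $S_0=\sum_{k\ne i}\operatorname{tr}(\Sigma_i\Sigma_k)U_kU_k^\top$. The hypotheses give
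$$S_0\succeq c\tau^2I,\qquad\Lambda^2S\Lambda^2=S_0+o(\tau^2),\qquad\omega(\Lambda^2y)\lesssim\tau\|y\|.$$
Hence $K=O(1)$ and $\beta\lesssim(\sigma\lambda_1/\tau)^3\to0$, uniformly in $x$. Theorem 1 and the Cramér–Wold device yield
$$S^{-1/2}(O^\top\hat U_i-U_i)\Rightarrow N(0,I_r).$$
It remains to prove that $\Lambda^2O^\top\hat SO\Lambda^2=S_0+o_P(\tau^2)$.

The left side is $\sum_k\hat R_{ik}^2\tilde H_k\tilde H_k^\top$, where $\tilde H=\hat U\hat\Lambda^{-2}O\Lambda^2$. Now
$$N\tilde H=BG\Lambda^2=NH\Lambda^{-2}G\Lambda^2,$$
and $N$ is injective on its top eigenspace. So $\tilde H=H\Lambda^{-2}G\Lambda^2$. By (8) and (13), $\|(G-I)\Lambda^2\|\lesssim\tau\sqrt n\le\varepsilon$, which gives $\tilde H=H(I+O(\varepsilon))$. As $r$ is fixed, it suffices to show for each fixed unit vector $y$ that
$$\|\hat Re_i\circ Hy\|^2=y^\top S_0y+o_P(\tau^2).\tag{24}$$

**Replacing $\hat Re_i$ by $z$.** By (6), with $p=p(B)$,
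$$\hat Re_i-z=-pz+(I-p)(D_{ii}e_i-WHF_i).$$
The matrix $H$ is a well-conditioned basis of the range of $p$. Lemma 4 and (9) therefore give
$$\|pz\|\lesssim\|H^\top z\|\le\|H'^\top L^\top Y_i\|+C\zeta\varepsilon\gamma=O_P(\tau).$$
The remaining term is $O(\zeta\gamma)$, so $\|\hat Re_i-z\|=O_P(\tau)$. Since $\|Hy\|_\infty\le\nu+C\varepsilon\to0$, the replacement changes $\hat Re_i\circ Hy$ by $o_P(\tau)$.

**Replacing $H$ by $U$.** By Lemma 4, $\|z\circ(H-H')y\|\lesssim\zeta\varepsilon\gamma=o_P(\tau)$. On $\mathcal G'$,
$$\mathbb E\big[\|z\circ(H'-U)y\|^2\mid Y'\big]\le\|L\|^2\|H'-U\|^2\lesssim\tau^2\varepsilon^2.$$
This replacement therefore also costs $o_P(\tau)$.

**The remaining sum.** Consider $\|z\circ Uy\|^2=\sum_{k\ne i}(U_k^\top y)^2z_k^2$ on the whole probability space. Its terms are independent given $Y_i$, and $\mathbb Ez_k^4\lesssim\tau^4$ by (9) and (11). Its expected conditional variance is thus $O(\nu^2\tau^4)=o(\tau^4)$.

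Its conditional mean is $Y_i^\top\mathcal A\mathcal A^\top Y_i$, where $\mathcal A=\mathcal A(Uy)$. By (11) and (12), this has mean $y^\top S_0y+O(r\sigma^4)$ and variance $O(\sigma^4\tau^2)$. Since $\sigma^2=o(\tau)$, (24) follows. ∎
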